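\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\noindent{\Large\bfseries Short pants by cutting and pasting}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.} By a theorem of Bers, a closed hyperbolic surface of genus $g$ can be cut into pairs of pants along curves whose lengths are bounded in terms of $g$. The best known bounds, due to Parlier, grow like $4\pi g$, and their proofs deform the metric and use hyperbolic trigonometry. This note replaces both tools by one cut and paste estimate. The resulting bound is $\sqrt{32\pi}\,g\approx 10.03\,g$.

\section{Introduction}

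A closed orientable hyperbolic surface of genus $g\geq 2$ can be cut along $3g-3$ disjoint simple closed geodesics into $2g-2$ three holed spheres, or pairs of pants. Such a family of geodesics is called a pants decomposition. Bers \cite{Bers} showed that one can always be found whose lengths are bounded by a constant depending on $g$ alone.

Buser and Sepp\"al\"a \cite{BS} proved that this constant grows at most linearly, and Buser \cite[Th.~5.1.4]{Buser} obtained the value $6\sqrt{3\pi}\,(g-1)$. Parlier lowered this to $4\pi(g-1)+4R_g$ in \cite{Short}, with $R_g$ as below. In \cite{Shorter} he gave a shorter proof, which yields $4\pi(g-1)$ and also treats surfaces with boundary or cusps. Both of his proofs rely on the length expansion lemma, by which the boundary of a hyperbolic surface can be lengthened so that all simple closed geodesics become longer. Both also rely on trigonometric estimates, one for each of the two ways in which a pair of pants can be attached to the boundary.

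The purpose of this note is to prove the main theorem of \cite{Short}, in a stronger form, without either ingredient.

\begin{theorem}\label{thm:main}
A closed hyperbolic surface of genus $g\geq 2$ admits a pants decomposition whose curves are all shorter than $\sqrt{32\pi}\,g$. In particular they are shorter than $4\pi(g-1)+4R_g$, where
$$
R_g=\arccosh\frac{1}{\sqrt2\,\sin\frac{\pi}{12g-6}}<\log(4g-2)+\arcsinh 1 .
$$
\end{theorem}

The coefficient of $g$ thus drops from $4\pi\approx 12.57$ to $\sqrt{32\pi}\approx 10.03$, and the estimate \eqref{eq:final} given by the proof is below $4\pi(g-1)$ for every $g\geq 3$. Buser's conjecture that the true order of growth is $\sqrt g$ remains open; see \cite{Full} for a recent account.

The construction of the curves is not new. As in \cite{Shorter}, we cut along a systole and then remove pairs of pants one at a time, each found by widening a collar of the boundary until it touches itself. This scheme goes back to Buser \cite[Ch.~5]{Buser}, who already controls the lengths by area (see also \cite[\S4]{CHM}). Bounding the lengths of level curves from below and integrating is likewise a classical device of systolic geometry, used for instance by Hebda \cite{Hebda}. The point here is that these ideas combine into a single inequality, valid whether the boundary is long or short: removing a pair of pants raises the \emph{square} of the boundary length by at most $8$ times the area. The theorem follows by summing.

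\section{Preliminaries}

Surfaces are compact, orientable and hyperbolic, with geodesic boundary if any. Those obtained by cutting may be disconnected, and a geodesic that has been cut open counts twice in the boundary length. A \emph{pair of pants in $X$} is a three holed sphere $P$ cut out of $X$ by disjoint simple closed geodesics, its \emph{cuffs}. A cuff may belong to $\partial X$, and two cuffs may be the same geodesic of $X$. We write $X\setminus P$ for the union of the remaining pieces. By Gauss--Bonnet, $P$ has area $2\pi$ and a closed surface of genus $g$ has area $2\pi(2g-2)$.

We use the following basic facts about simple closed curves (see \cite[\S1.6]{Buser} and \cite[\S1.2]{FM}). A contractible one bounds a disk. Any other is freely homotopic to a unique closed geodesic, which is simple and is the shortest curve in its class. Disjoint non-contractible curves can be straightened to geodesics simultaneously, and the only change in the topology of their complement is that annuli collapse. In particular, a three holed sphere $Q\subset X$ with no contractible boundary curve straightens to a pair of pants $P$ in $X$, and the components of $X\setminus Q$ other than annuli straighten to those of $X\setminus P$.

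We also need the usual description of the widest collar of the boundary.

\begin{lemma}\label{lem:collar}
If $\partial X\neq\emptyset$, there is an $r>0$ such that the geodesic segments of length $r$ normal to $\partial X$ are embedded and disjoint except possibly at their tips, and two of them join to form a simple geodesic arc $c$ of length $2r$.
\end{lemma}

\begin{proof}
Lift $\partial X$ to the universal covers of the components of $X$. By compactness, the distance between distinct boundary lines attains a positive minimum $2r$. The open $r$-neighborhoods of the lines are then disjoint, so they project to disjoint embedded collars. A common perpendicular of length $2r$ projects to $c$. Its two halves are different normal segments because a geodesic does not backtrack.
\end{proof}

The first curve will be a systole, that is, a shortest closed geodesic. Such a geodesic is always simple.

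\begin{lemma}\label{lem:systole}
The length $s$ of a systole of a closed surface $S$ satisfies $\pi s^2/4\leq\area(S)$.
\end{lemma}

\begin{proof}
An open disk of radius $s/2$ embeds in $S$, and its area is $2\pi(\cosh\frac s2-1)\geq \pi s^2/4$.
\end{proof}

\section{Proof of main theorem}

All the work is in the following step.

\begin{lemma}\label{lem:step}
A surface $X$ with non-empty boundary contains a pair of pants $P$ such that each cuff of $P$, and the whole boundary of $X\setminus P$, have length at most
$$
\sqrt{\ell(\partial X)^2+8\area(X)}.
$$
\end{lemma}

\begin{proof}
Put $L=\ell(\partial X)$, take $r$ and $c$ from Lemma \ref{lem:collar}, and let $Y$ be $X$ cut along $c$.

\medskip
\noindent\underline{The pair of pants}

\smallskip
No component of $Y$ is a disk. Indeed, the boundary of $Y$ is geodesic except for four right angles, so by Gauss--Bonnet such a disk would have area at most $4\cdot\frac\pi2-2\pi=0$. It follows that no boundary curve of $Y$ is contractible in $X$: once pushed slightly into $Y$, it would bound a disk missing the connected pieces of $\partial X\cup c$, and hence lying in $Y$. Let $M$ be the sum, over the boundary curves of $Y$, of the lengths of the geodesics homotopic to them.

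Let $Q$ be a thin neighborhood of the union of $c$ and the one or two curves of $\partial X$ that it meets. This is a three holed sphere, and $X\setminus Q$ is $Y$ with a thin strip removed along part of its boundary. So $Q$ straightens to a pair of pants $P$, and $\ell(\partial(X\setminus P))\leq M$. Each cuff of $P$ is either a curve of $\partial X$ or one of the geodesics counted in $M$. It therefore suffices to show that
$$
M^2\leq L^2+8\area(X),
$$
and we may assume that $M>L$.

\medskip
\noindent\underline{The length estimate}

\smallskip
For $0\leq t<r$, let $C_t$ be the union of the curves at distance $t$ from $\partial X$. The boundary of $Y$ consists of $C_0=\partial X$ and two copies of $c$. Slide $C_0$ along the normal segments to $C_t$, shortening $c$ by $t$ at each end as you go. This homotopes $\partial Y$ to a family of curves made of $C_t$ and two copies of an arc of length $2(r-t)$. Geodesics minimize length in their homotopy classes, so
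\begin{equation}\label{eq:paste}
M\leq \ell(C_t)+4(r-t).
\end{equation}
Set $u=(M-L)/4$. The case $t=0$ of \eqref{eq:paste} says that $u\leq r$. The area of the collar is $\int_0^r\ell(C_t)\,dt$, so \eqref{eq:paste} gives
$$
\area(X)\geq\int_{r-u}^{r}\ell(C_t)\,dt\geq\int_{r-u}^{r}\bigl(M-4(r-t)\bigr)\,dt=Mu-2u^2=\frac{M^2-L^2}{8}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be closed of genus $g$ and set $n=2g-2$, so that $\area(S)=2\pi n$. Cut $S$ along a systole to obtain a surface $X_n$. By Lemma \ref{lem:systole},
$$
\ell(\partial X_n)^2=4s^2\leq 32n .
$$
For $k=n,n-1,\dots,1$, let $P_k$ be the pair of pants that Lemma \ref{lem:step} provides in $X_k$, and set $X_{k-1}=X_k\setminus P_k$. The surface $X_k$ has area $2\pi k$, and for $k\geq1$ it has boundary because $S$ is connected, so the lemma does apply. As $X_0$ is empty, the cuffs of $P_n,\dots,P_1$ form a pants decomposition of $S$.

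The step from $X_k$ to $X_{k-1}$ adds at most $16\pi k$ to the square of the boundary length, and the cuffs of $P_k$ obey the same bound as $\partial X_{k-1}$. Hence every cuff $\gamma$ satisfies
\begin{equation}\label{eq:final}
\ell(\gamma)^2\leq 32n+16\pi(1+2+\dots+n)=32n+8\pi n(n+1).
\end{equation}
The right hand side is less than $8\pi(n+2)^2=32\pi g^2$, which proves the first statement.

The second statement is a numerical comparison. Put $\theta=\frac{\pi}{12g-6}\leq\frac{\pi}{18}$. Then $\cosh R_g>\frac{18}{\sqrt2\,\pi}>4>\cosh 2$, so $R_g>2$, and for $g\geq2$
$$
\sqrt{32\pi}\,g<10.1\,g<4\pi(g-1)+8<4\pi(g-1)+4R_g .
$$
Finally, $\sin\theta\geq\frac{3\theta}{\pi}=\frac1{4g-2}$ by concavity on $[0,\frac\pi6]$. Since $\arccosh x<\log 2x$, we get $R_g<\log(4g-2)+\log\sqrt2<\log(4g-2)+\arcsinh 1$.
\end{proof}

\end{document}
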